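\documentclass[10pt,oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,textheight=24.5cm,textwidth=16cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defintro}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fami}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Tr}{\mathsf{Tr}^{\mathsf{Gl}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
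\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Generic endopure subgroups and the number of global transfer systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balchin and Barrero identified the lattice of global transfer systems with the concept lattice of a formal context built from endopure subgroups. We make this theorem explicit for the family of all groups of order at most $n$, by describing all but a vanishing proportion of the rows and columns of the context together with the entries between them. This gives asymptotic formulas for the number of irreducible global transfer systems and for the logarithm of the size of the lattice. It also shows that the density of the context tends to $1$, which disproves their density conjecture.
\end{abstract}

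\maketitle

\tableofcontents

\section{Introduction}

Let $\fami$ be a family of finite groups, that is, a non-empty collection closed under subgroups and isomorphisms. A \emph{transfer} is a pair $(H\leq G)$ with $G\in\fami$. A \emph{global $\fami$-transfer system} is a collection of transfers which contains the pairs $(G\leq G)$ and is closed under composition and under \emph{restriction}, meaning preimage along an arbitrary homomorphism. Barrero introduced these objects in order to classify global $N_\infty$-operads \cite{Bar1,Bar2}. They form a complete lattice $\Tr(\fami)$, which Balchin and Barrero \cite{BB} described by means of the following notion.

\begin{defintro}[\cite{BB}]
Write $(H\leq G)\to(L\leq K)$ if some homomorphism $\phi\colon G\to K$ has $\phi(H)\leq L$ and $\phi(G)\not\leq L$. A transfer $(H\lneq G)$ is \emph{endopure} if every endomorphism witnessing $(H\leq G)\to(H\leq G)$ is an automorphism.
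\end{defintro}

The main theorem of \cite{BB}, a global counterpart of a result of Balchin and Spitz \cite{BS}, says that the set $\EP(\fami)$ of isomorphism classes of endopure transfers indexes both the join-irreducible and the meet-irreducible elements of $\Tr(\fami)$. It also says that $\Tr(\fami)$ is the concept lattice of the binary matrix which has a $0$ for each arrow between endopure transfers and a $1$ elsewhere. The proportion of ones is the \emph{density} $\delta(\fami)$.

That theorem leaves open what the matrix is. It is worked out in \cite{BB} for abelian groups and for subgroups of extraspecial $2$-groups. For the family $\mathcal G_n$ of all groups of order at most $n$, the matrix is computed there by machine for $n\leq64$ and the size of the lattice is tabulated for $n\leq20$. On this evidence it is conjectured that $0.5<\lim_n\delta(\mathcal G_n)<1$ \cite[\S5.5]{BB}.

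The aim of this paper is to determine the matrix and the size of the lattice asymptotically. Almost every endopure transfer turns out to have the same shape: $G$ is a $2$-group of class two and exponent $8$ with abelianization $C_4\times C_2^{r-1}$ and a sufficiently general commutator map, and the subgroup is $\{g\in G\mid g^4=1\}$. We call these transfers \emph{generic} (Definition~\ref{def:gen}). Put
\[
m=\lfloor\log_2n\rfloor,\qquad r_m=\lfloor 2m/3\rfloor-1,\qquad z_m=\lceil m/3\rceil,\qquad \gamma=\prod_{i\geq1}(1-2^{-i}),
\]
\[
\nu_m=\gamma^{-2}\,2^{\,z_m\binom{r_m+1}{2}-r_m^2-z_m^2+1}=2^{\frac2{27}m^3-\frac23m^2+O(m)},\qquad
\theta_m=\begin{cases}9/8&3\mid m,\\1&3\nmid m.\end{cases}
\]

\begin{thmintro}[Theorems~\ref{thm:context}, \ref{thm:density} and~\ref{thm:lattice}]
Let $\fami$ be any family containing the finite $2$-groups of class two, for example the family of all finite groups. Let $\fami_n$ consist of its members of order at most $n$. As $n\to\infty$ the following hold.
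\begin{enumerate}
\item The proportion of $\EP(\fami_n)$ which is not generic is $2^{-(2/9+o(1))m^2}$. For generic transfers, $(M\leq G)\to(\tilde M\leq\tilde G)$ if and only if there is $D\leq[G,G]$ such that $G/D$ has exponent $8$ and embeds in $\tilde G$.
\item $|\EP(\fami_n)|=(\theta_m+O(n^{-1/3}))\,\nu_m$.
\item $\delta(\fami_n)=1-2^{-(2/9+o(1))m^2}$.
\item $\log_2|\Tr(\fami_n)|=(1+O(n^{-1/3}))\,\nu_m$, and $\Tr(\fami_n)$ has a Boolean interval of rank $(1+O(n^{-1/3}))\,\nu_m$.
\end{enumerate}
\end{thmintro}

By (3), the density conjecture is false.

The closest earlier results are on the enumeration of finite groups. Building on work of Higman \cite{Hig}, Sims \cite{Sims} and Pyber \cite{Pyb}, Su and Xia \cite{SX} and independently Li and Qiao \cite{LQ} proved that almost all groups in $\mathcal G_n$ are $2$-groups with central elementary abelian Frattini subgroup. Among the groups of order $2^m$, the exceptional proportion is bounded in \cite{SX} by $2^{-m^2/300}$. This does not settle our problem, because typical groups have no endopure subgroup at all. The groups that have one make up a proportion $2^{-(2/9+o(1))m^2}$, and almost all of them are exceptional.

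We therefore need to control all but a proportion $2^{-(4/9+o(1))m^2}$ of the groups. Sections~\ref{sec:counting} and~\ref{sec:almostall} do this, using a sharp estimate from Section~\ref{sec:random} for the probability that a random system of quadratic equations has no solution. Generic transfers are constructed in Section~\ref{sec:generic}, and the theorem is deduced in Section~\ref{sec:main}. The proofs do not depend on \cite{SX,LQ}. They use the classification of finite simple groups through a theorem of Pyber.

\section{Recollections}

Logarithms are to base $2$, and groups and transfers are counted up to isomorphism.

\subsection{Global transfer systems}

The global transfer system generated by a set of transfers consists of the compositions of restrictions of its members \cite[\S4.1]{BB}.

\begin{thm}[{\cite[\S4.3]{BB}}]\label{thm:BB}
For any family $\fami$, the lattice $\Tr(\fami)$ is isomorphic to the concept lattice of $(\EP(\fami),\EP(\fami),\leq_{\EP})$, where $y\leq_{\EP}x$ means $x\not\to y$. The concept attached to $T$ has set of objects $T\cap\EP(\fami)$, so this set determines $T$.
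\end{thm}

Thus $1-\delta(\fami)$ is the proportion of pairs $(x,y)\in\EP(\fami)^2$ with $x\to y$. We use two obstructions to endopurity. The first appears for $p$-groups in \cite[\S5.4]{BB}.

\begin{lemm}\label{lem:obstruct}
Let $(H\leq G)$ be endopure with $|G|>2$.
\begin{enumerate}[(a)]
\item If $H$ lies in a subgroup of index $2$, then $H$ contains every involution of $G$.
\item $H$ contains no non-trivial normal subgroup of $G$ which has a complement in $G$.
\end{enumerate}
\end{lemm}
\begin{proof}
In (a), an involution $g\notin H$ gives a non-injective endomorphism $G\to C_2\cong\la g\ra$ which kills $H$. In (b), the retraction $\phi$ onto a complement of $D\leq H$ satisfies $\phi(g)\in gD$, so $\phi^{-1}(H)=H$.
\end{proof}

\subsection{Finite groups}

For a finite $2$-group $P$, the Frattini subgroup $\Phi(P)$ is generated by the squares. We write $d(P)=\dim P/\Phi(P)$ and $h(P)=\dim H^2(P,\F_2)$, so $P$ has at most $2^{zh(P)}$ central extensions with kernel $\F_2^z$. For elementary abelian $2$-groups $V$ and $Z$, squaring identifies $H^2(V,Z)$ with the space of quadratic maps $V\to Z$. In particular $h(\F_2^r)=\binom{r+1}2$.

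\begin{thm}[\cite{Hig,Pyb}, see also \cite{BNV}]\label{thm:pyber}
There are at most $p^{a^3/6}$ groups of prime power order $p^a$. There are at most $2^{O(\log^2N)}$ groups of order $N$ whose Sylow subgroups have prescribed isomorphism types.
\end{thm}

\subsection{Asymptotic conventions}

From now on $n$ is large, $m=\lfloor\log n\rfloor$, and
\[
\tau=\tfrac2{27}m^3-\tfrac49m^2,\qquad u=\tfrac29m^2,\qquad\rho=m^{3/4}.
\]

\begin{defi}
An event \emph{has cost $c$} if its probability is at most $2^{-cu+o(m^2)}$. A set of groups or transfers \emph{has cost $c$} if its size is at most $2^{\tau-cu+o(m^2)}$. An event or set is \emph{negligible} if it has cost $c$ for every constant $c$.
\end{defi}

All our estimates are uniform in the auxiliary parameters. Hence cost is preserved by unions of $2^{o(m^2)}$ terms, and negligibility by unions of $2^{O(m^2)}$ terms.

\section{Random quadratic maps}\label{sec:random}

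In this section $V=\F_2^r$ and $Z=\F_2^z$, where $r=2m/3+O(\rho)$ and $z=m/3+O(\rho)$. Both $rz$ and $\binom r2$ are then $u+o(m^2)$. Let $q=\sum_{i\leq j}q_{ij}X_iX_j$ have independent uniform coefficients $q_{ij}\in Z$. Its polarization $\beta(v,w)=q(v+w)+q(v)+q(w)$ is a uniform alternating map. The \emph{components} of $q$ are the forms $\lambda q$ with $0\neq\lambda\in Z^*$, and the \emph{rank} of $\lambda q$ is that of $\lambda\beta$.

\subsection{Generic maps}

\begin{lemm}\label{lem:corank}
Let $M$ be an alternating $r\times r$ matrix over $\K\in\{\F_2,\F_4\}$, let $a\in\K^\times$, and let $B$ be a uniform alternating matrix over $\F_2$. Then $M+aB$ has corank at least $d$ with probability at most $2^{r-\binom d2}$.
\end{lemm}
\begin{proof}
Reveal the leading principal submatrices in turn. If the current one has corank $t$, the next has corank $t+1$ when the new column lies in the current column space, and $t-1$ otherwise. On a subspace of codimension $t$, some $t$ coordinates are determined by the others (an observation usually credited to Odlyzko). So the first case has conditional probability at most $2^{-t}$. To reach corank $d$ we must step up from $t=0,\dots,d-1$ in this order, and there are at most $2^r$ choices for the times of these steps.
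\end{proof}

\begin{defi}
We say that $(A,B)\in\GL(V)\times\GL(Z)$ \emph{fixes} $\beta$ if $\beta(Av,Aw)=B\beta(v,w)$ for all $v,w$. An alternating map $\beta$ is \emph{generic} if:
\begin{enumerate}[label=(G\arabic*)]
\item $\rk\lambda\beta>\rho$ for all $0\neq\lambda\in Z^*$;
\item $\beta(U,U)$ spans a subspace of codimension less than $\rho$ whenever $\dim U>\rho$;
\item $\dim\beta(v,V)>2\rho$ for all $v\neq0$;
\item only the identity fixes $\beta$.
\end{enumerate}
It is \emph{almost generic} if (G2) holds and every $(A,B)$ fixing $\beta$ has $\rk(A-1),\rk(B-1)\leq\log m$.
\end{defi}

Stabilizers of random alternating maps are estimated in \cite{BLQR} and \cite[\S3]{SX}. Here we need the exact exponent.

\begin{prop}\label{prop:generic}
The event that $\beta$ is not generic has cost $1$. The event that it is not almost generic is negligible.
\end{prop}
\begin{proof}
The failure of (G1) has cost $1$ by Lemma~\ref{lem:corank}. If (G2) fails, then some $U$ of dimension $\lfloor\rho\rfloor+1$ has $\beta(U,U)$ inside a subspace of codimension $\lceil\rho\rceil$. There are $2^{O(m\rho)}$ choices of these subspaces, each with probability $2^{-\Omega(\rho^3)}$, so this is negligible. If (G3) fails, then some $\beta(v,V)$ lies in a subspace of dimension $\lfloor2\rho\rfloor$. There are $2^{O(m\rho)}$ choices, each with probability at most $2^{-(r-1)(z-2\rho)}$, so this has cost $1$.

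Now take $(A,B)\neq(1,1)$ and let $p$ be the probability that it fixes $\beta$. Put $a=\rk(A-1)$, $b=\rk(B-1)$ and $t=\max(a,b)$. Restricting $\beta$ to $\ker(A-1)$ gives $p\leq2^{-b\binom{r-a}2}$.

Suppose that $a\geq1$. Choose $U$ maximal with $U\cap AU=0$, so that $U\neq0$, and put $Y=U\oplus AU$. By maximality $Av\in Y+\la v\ra$ for all $v\notin Y$, which means that
\[V=Y\cup A^{-1}Y\cup(A-1)^{-1}Y.\]
If $Y$ has codimension at least $2$, then the first two sets cover less than half of $V$, so the third is $V$ and $a\leq\dim Y$. In every case $a\leq2\dim U+1\leq3\dim U$. Shrink $U$ to dimension $k=\lceil a/3\rceil$ and write $V=U\oplus AU\oplus V'$. If $(A,B)$ fixes $\beta$, then the restriction of $\beta$ to $U\times V'$ is determined by its restriction to $AU\times V$. These two restrictions are independent, so $p\leq2^{-zk(r-2k)}$. Here $k(r-2k)\geq\max(r-2,\,a(r-4)/9)$.

The two bounds show that $p\leq2^{-u+o(m^2)}$ and $p\leq2^{-\Omega(tm^2)}$ in all cases. At most $2^{2t(r+z)}$ pairs have a given value of $t$. So the pairs with $t>\log m$ contribute a negligible event, and the others contribute an event of cost $1$.
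\end{proof}

\subsection{Zeros}

In a central extension with squaring map $q$, zeros over $\F_2$ give involutions, and zeros over $\F_4$ will give quaternion subgroups.

\begin{defi}
The map $q$ is \emph{rich} if, for $\K\in\{\F_2,\F_4\}$ and every linear surjection $\pi\colon V\to\F_2^2$, each point of $\K^2$ is the image under $\pi$ of a zero of $q$ in $V\otimes\K$. In particular the zeros of a rich map in $V$ span $V$.
\end{defi}

\begin{prop}\label{prop:rich}
The event that (G1) holds and $q$ is not rich is negligible.
\end{prop}
\begin{proof}
We may fix $\K$, $\pi$ and the point $(a_1,a_2)\in\K^2$. Let $\zeta$ generate $\K^\times$ and put $s=\lceil m^{2/3}\rceil$. Choose coordinates on $V$ such that $\pi=(X_1,X_2)$, and call the next $3s$ coordinates $S_i,T_i,T'_i$ for $1\leq i\leq s$. Let $V_0$ be the subspace on which these $3s+2$ coordinates vanish. For $\lambda\in Z^*\otimes\K$ let $R(\lambda)$ be the rank of $\lambda\beta$ on $V_0\otimes\K$, and set
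\[\eta=\sum_{\lambda\neq0}|\K|^{-R(\lambda)}.\]

We first show that, outside a negligible event, (G1) implies $\eta\leq2^{-\rho/4}$. The \emph{support} of $\lambda$ is the least $\Lambda\leq Z^*$ with $\lambda\in\Lambda\otimes\K$. The space $\Lambda\otimes\K$ is spanned by $\lambda$ and its Galois conjugate. So $\dim\Lambda\leq2$, and (G1) gives $R(\lambda)\geq\rho/2-2(3s+2)\geq\rho/3$ for all $\lambda\neq0$.

Call $\lambda$ \emph{deficient} if $R(\lambda)\leq m/2$, and put $t=\lceil\log m\rceil$. If the supports of the deficient elements span a space of dimension at most $2t$, then
\[\eta\leq4^{2t}2^{-\rho/3}+|\K|^{z-m/2}\leq2^{-\rho/4}.\]
Otherwise there are deficient $\lambda_1,\dots,\lambda_t$ such that no support lies in the sum of the earlier ones. There are $2^{O(tm)}$ sequences with this property of supports; fix one. Extend a basis of the sum of the first $i-1$ supports to a basis of the sum of the first $i$, and condition on the components of $\beta$ along all but the last basis vector. Then $\lambda_i\beta$ has the form treated in Lemma~\ref{lem:corank}. As $\dim V_0-m/2\sim m/6$, the element $\lambda_i$ is deficient with conditional probability $2^{-\Omega(m^2)}$. This case therefore has probability $2^{-\Omega(tm^2)}$, which is negligible.

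For $1\leq i,j\leq s$, let $A_{ij}$ be the coset of $V_0\otimes\K$ on which
\[X_1=a_1,\quad X_2=a_2,\quad S_i=T_j=1,\quad T'_j=\zeta,\]
and all other $S$, $T$ and $T'$ coordinates vanish. Condition on all coefficients of $q$ except those of the monomials $S_iT_j$ and $S_iT'_j$. This fixes $\eta$. On $A_{ij}$ we have $q=f_{ij}+y_{ij}$, where $f_{ij}$ is now a fixed function, and $y_{ij}$ is the coefficient of $S_iT_j$ plus $\zeta$ times that of $S_iT'_j$. The $y_{ij}$ are independent and uniform in $Z\otimes\K$.

The standard estimate for quadratic Gauss sums gives
\[\Bigl|\mathop{\mathbb E}_{v\in A_{ij}}(-1)^{\operatorname{tr}_{\K/\F_2}\lambda f_{ij}(v)}\Bigr|^2\leq|\K|^{-R(\lambda)}.\]
Let $\mu$ be the density of the distribution of $f_{ij}$ with respect to the uniform measure on $Z\otimes\K$. By Parseval's identity the mean of $(\mu-1)^2$ is at most $\eta$, so $f_{ij}$ misses a proportion at most $\eta$ of $Z\otimes\K$. Hence $q$ has no zero on any $A_{ij}$ with conditional probability at most $\eta^{s^2}$. When $\eta\leq2^{-\rho/4}$ this is at most $2^{-m^{25/12}/4}$, which is negligible.
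\end{proof}

\begin{coro}\label{cor:span}
The event that $q$ is not rich has cost $1$. For each fixed integer $c\geq1$, the event that the zeros of $q$ in $V$ span a subspace of codimension more than $(c-1)(\rho+1)$ has cost $c$.
\end{coro}
\begin{proof}
The first claim, and with it the case $c=1$, follows from Propositions~\ref{prop:generic} and~\ref{prop:rich}. Suppose that the codimension exceeds $c(\rho+1)$. Outside a negligible event some component $\lambda q$ has rank at most $\rho$, and for fixed $\lambda$ this has cost $1$. The form $\lambda q$ is additive on the radical of $\lambda\beta$, so its zeros there form a subspace $U$ of codimension at most $\rho+1$ in $V$. Given $\lambda q$, the map $q\colon U\to\ker\lambda$ is uniform. Its zeros must span a subspace of codimension more than $(c-1)(\rho+1)$ in $U$, which has cost $c$ by induction. The total cost is $c+1$.
\end{proof}

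Setting $X_1=1$ in a quadratic form $\omega=\sum_{i\leq j}\omega_{ij}X_iX_j$ over $\F_2$ gives the constant function $1$ exactly when $\omega_{11}=1$, $\omega_{1j}=\omega_{jj}$ for $j>1$, and $\omega_{ij}=0$ for $1<i<j$. So for $0\neq\ell\in V^*$,
\begin{equation}\label{eq:constant}
\omega=1\text{ on }\{\ell=1\}\quad\Longrightarrow\quad\omega=\ell^2+\ell\ell'+\ell'^2,\text{ where $\ell'$ is zero or independent of $\ell$.}
\end{equation}

\begin{prop}\label{prop:dichotomy}
Outside an event of cost $2$, the map $q$ has at most one component of rank at most $\rho$, and every $0\neq\ell\in V^*$ which vanishes on all zeros of $q$ in $V$ satisfies one of the following.
\begin{enumerate}[(a)]
\item The form $\ell^2$ is a component of $q$.
\item For some $\ell'$ independent of $\ell$, the form $\ell^2+\ell\ell'+\ell'^2$ is a component of $q$, and there are $v,v'\in V$ dual to $\ell,\ell'$ with $q(v)=q(v')=\beta(v,v')$.
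\end{enumerate}
\end{prop}
\begin{proof}
The components along two distinct non-zero elements of $Z^*$ are independent, so the first claim follows from Lemma~\ref{lem:corank}.

Fix $\ell$. If it vanishes on all zeros then $q$ is not rich, so we may assume that a fixed component $\omega=\lambda q$ has rank at most $\rho$. This has cost $1$. Condition on $\omega$ and write $q=(\omega,q')$, where $q'\colon V\to\ker\lambda$ is uniform.

Suppose that $\omega$ has a zero $v$ with $\ell(v)=1$. Then $\omega$ vanishes on $U+\la v\ra$, with $U$ as in the previous proof. So $q'$ is not rich on $U+\la v\ra$, which has a further cost of $1$.

Otherwise \eqref{eq:constant} applies. If $\ell'=0$ we are in case (a). If not, then outside a further event of cost $1$ the map $q'$ is rich, and so it has a zero $v+\zeta v'\in V\otimes\F_4$ at which $(\ell,\ell')=(1,\zeta)$. As $1+\zeta+\zeta^2=0$, this is also a zero of $\omega$. Hence $q(v)+\zeta\beta(v,v')+\zeta^2q(v')=0$, which gives (b).
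\end{proof}

\section{Generic endopure transfers}\label{sec:generic}

In this section $e\in\{2,3\}$, $|r-2m/3|\leq m^{2/3}$ and $|z-m/3|\leq2m^{2/3}$. The case $e=3$ serves only to show that our exponents are sharp.

\begin{constr}\label{constr}
A \emph{datum of size $(r,z)$} is an alternating map $\beta\colon V\times V\to Z$ together with elements $w_1,\dots,w_r\in Z$. There are $2^{z\binom{r+1}2}$ data. Let $v_1,\dots,v_r$ be the standard basis of $V$. A datum defines a central extension $G$ of $C_{2^e}\times C_2^{r-1}$ with kernel $Z$, generated by $Z$ and $g_1,\dots,g_r$ subject to
\[[g_i,g_j]=\beta(v_i,v_j),\qquad g_1^{2^e}=w_1,\qquad g_i^2=w_i\quad(i\geq2).\]
To build it, take the abelian group with these power relations, and twist its product by the bilinear map which is $\beta(v_i,v_j)$ on $(v_i,v_j)$ for $i<j$ and zero for $i\geq j$. The group $G$ has order $2^{r+z+e-1}$, and $M=\la g_1^2,g_2,\dots,g_r,Z\ra$ has index $2$.
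\end{constr}

\begin{defi}\label{def:gen}
A datum is \emph{generic} if $\beta$ is generic and $w_1\neq0$. Let $\Gen_e(r,z)$ be the set of isomorphism classes of the transfers $(M\leq G)$ defined by generic data. The \emph{generic transfers} of $\mathcal G_n$ are the members of $\Gen_2(r,z)$ with $r+z=m-1$.
\end{defi}

For a generic datum, (G1) gives $Z=[G,G]$, so $\Phi(G)=\la g_1^2\ra Z$ and $G/\Phi(G)=V$. Since commutators are central of order at most $2$, the map $g\mapsto g^{2^e}$ is a homomorphism. Its image is $\la w_1\ra$ and its kernel is $M$.

\begin{prop}\label{prop:homs}
Let $(M\leq G)\in\Gen_e(r,z)$ and $(\tilde M\leq\tilde G)\in\Gen_e(\tilde r,\tilde z)$, and let $\phi\colon G\to\tilde G$ satisfy $\phi(G)\not\leq\tilde M$. Then $\ker\phi$ is a subgroup of $[G,G]$ of order at most $2^{2\rho}$ which does not contain $w_1$. If $(r,z)=(\tilde r,\tilde z)$, then $\phi$ is an isomorphism. In particular $(M\leq G)$ is endopure.
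\end{prop}
\begin{proof}
The map $\phi$ induces linear maps $A\colon V\to\tilde V$ and $B\colon Z\to\tilde Z$ with $B\beta(v,w)=\tilde\beta(Av,Aw)$. Its image contains an element of order $2^{e+1}$, so $Bw_1\neq0$. Choose $\lambda\in\tilde Z^*$ with $\lambda B\neq0$. Then (G1) for $\beta$ gives $\rk A\geq\rk\lambda B\beta>\rho$, and (G2) for $\tilde\beta$ gives $\rk B>\tilde z-\rho$. Hence $\dim\ker B<z-\tilde z+\rho\leq2\rho$.

If $Av=0$ then $\beta(v,V)\leq\ker B$, so $v=0$ by (G3). Thus $\ker\phi\leq\Phi(G)$. Every element of $\Phi(G)\setminus Z$ has $w_1$ among its powers, so $\ker\phi=\ker B$. If the sizes agree then $A$ is bijective, so $\phi$ is a surjection between groups of the same order.
\end{proof}

\begin{prop}\label{prop:count}
Every member of $\Gen_e(r,z)$ arises from the same number of generic data, and
\[|\Gen_e(r,z)|=(1+O(2^{-z}))\,\gamma^{-2}\,2^{\,z\binom{r+1}2-r^2-z^2+1}.\]
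The number of generic transfers of $\mathcal G_n$ is $(\theta_m+O(n^{-1/3}))\nu_m$. All but $O(n^{-1/3})\nu_m$ of them have $r=r_m$ or, when $3\mid m$, $r\in\{r_m-1,r_m\}$.
\end{prop}
\begin{proof}
To present a given $G$ by a datum, we first choose a basis of $[G,G]$, and a basis $v_1,\dots,v_r$ of $G/\Phi(G)$ in which $v_2,\dots,v_r$ span $M/\Phi(G)$. There are $2^{r-1}|\GL_{r-1}(\F_2)||\GL_z(\F_2)|$ choices, and by (G4) they give distinct maps $\beta$. The element $w_1$ is then determined. For $i\geq2$, the lifts $g_i$ of $v_i$ with $g_i^2\in Z$ form a coset of $\la g_1^{2^{e-1}}\ra Z$, and their squares take exactly two values. So $G$ arises from exactly $2^{2r-2}|\GL_{r-1}(\F_2)||\GL_z(\F_2)|$ data.

By Proposition~\ref{prop:generic}, a proportion $1-O(2^{-z})$ of all data is generic. Since $|\GL_k(\F_2)|=(1+O(2^{-k}))\gamma2^{k^2}$, the formula follows.

Along $r+z=m-1$, replacing $r$ by $r+1$ increases the exponent in the formula by
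\[\tfrac12(r+3)(2m-3r-6)+3.\]
So the maximum is at $r=r_m$. Each step away from $r_m$ multiplies the term by $O(2^{-m/3})$, with one exception: if $3\mid m$, the step from $r_m$ to $r_m-1$ multiplies it by $1/8$.
\end{proof}

\section{Counting \texorpdfstring{$2$}{2}-groups}\label{sec:counting}

For a finite $2$-group $P$, let $Z_P$ be the group of elements of order at most $2$ in $\Phi(P)\cap Z(P)$, and define $j(P)$ by $[\Phi(P):Z_P]=2^{j(P)}$. The goal of this section is Proposition~\ref{prop:twist}. It shows that each unit of $j(P)$ has cost $1$, and it converts the costs of Section~\ref{sec:random} into counts of groups.

\subsection{A first reduction}

Lemma~\ref{lem:sims} and Proposition~\ref{prop:sims} are a cohomological version of the argument of Sims \cite{Sims}, for which see also \cite[Chapter~5]{BNV}.

\begin{lemm}\label{lem:h}
Let $P$ be a finite $2$-group.
\begin{enumerate}[(a)]
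\item If $[P:M]=2$, the kernel of $H^2(P,\F_2)\to H^2(M,\F_2)$ has dimension at most $d(P)$.
\item If $D\leq\Phi(P)$ is normal in $P$ and has order $2^t$, then $h(P)\leq h(P/D)+t\,d(P)$.
\end{enumerate}
\end{lemm}
\begin{proof}
By the Gysin sequence, the kernel in (a) is a quotient of $H^1(P,\F_2)$. For (b) we may assume by induction that $|D|=2$. The terms of total degree $2$ in the Lyndon--Hochschild--Serre spectral sequence have dimensions $h(P/D)$, $d(P)$ and $1$. The transgression into the first is non-zero because $D\leq\Phi(P)$.
\end{proof}

Write $\Phi=\Phi(P)$, $\Phi_2=[\Phi,P]\Phi^2$, $V=P/\Phi$ and $W=\Phi/\Phi_2$. Squaring gives a quadratic map $q_P\colon V\to W$, which determines $P/\Phi_2$. For $U\leq V$ let $W(U)$ be the span of $q_P(U)$, and let $\sigma(P)$ be the least dimension of a subspace $U$ with $W(U)=W$.

\begin{lemm}\label{lem:sims}
Put $r=\dim V$, $s=\dim W$, $2^t=|\Phi_2|$ and $\sigma=\sigma(P)$.
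\begin{enumerate}[(a)]
\item $\dim W(U)\leq s-\sigma+\dim U$ for all $U\leq V$. In particular $\sigma\leq s$.
\item If $W(U)=W$, then the preimage $N\leq P$ of $U$ has $\Phi(N)=\Phi$.
\item $h(P)\leq\binom{r+1}2-\binom{\sigma+1}2+\sigma(s+t)+s$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $W(U)\neq W$, then adjoining one suitable vector to $U$ enlarges $W(U)$. This gives (a).

In (b), the subgroup $\Phi(N)$ is normal in $P$ and $\Phi(N)\Phi_2=\Phi$. If it were proper in $\Phi$, it would lie in a normal subgroup of $P$ of index $2$ in $\Phi$. But every such subgroup contains $\Phi_2$.

For (c), take $U$ and $N$ as in (b) with $\dim U=\sigma$, and put $\bar N=N/\Phi_2$. All subgroups between $N$ and $P$ have Frattini subgroup $\Phi$, so Lemma~\ref{lem:h} gives
\[h(P)\leq\tbinom{r+1}2-\tbinom{\sigma+1}2+h(N),\qquad h(N)\leq h(\bar N)+\sigma t.\]
By minimality of $U$, we can choose a full flag $0=U_0<\dots<U_\sigma=U$ along which $W(U_a)$ increases strictly. The preimage of $U_a$ in $\bar N$ has $a+s-\dim W(U_a)\leq s$ generators. By Lemma~\ref{lem:h}(a), the kernel of $H^2(\bar N,\F_2)\to H^2(W,\F_2)$ has dimension at most $\sigma s$.

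In a central extension of $\bar N$ with kernel $C_2$, any lift $x$ of an element of $W$ satisfies $[x,g^2]=[x,g]^2=1$ for all $g$. So the preimage of $W$ is abelian. The image of the restriction map therefore lies in $\operatorname{Ext}_{\mathbb Z}(W,\F_2)$, which has dimension $s$.
\end{proof}

\begin{prop}\label{prop:sims}
For some $\varepsilon>0$, at most $2^{(2/27-\varepsilon)m^3}$ groups $P$ of order $2^m$ have $d(P)<0.6m$ or $\sigma(P)>m/100$.
\end{prop}
\begin{proof}
Fix $r,s,t,\sigma$ and put $f=s+t=m-r$. Split a basis of $V$ into $O(m^{1/3})$ blocks of size at most $m^{2/3}$, and specify $W(U)$ for each $U$ spanned by at most two blocks. This takes $2^{O(m^{8/3})}$ choices. By Lemma~\ref{lem:sims}(a), it confines each coefficient of $q_P$ to a known subspace of dimension at most $s-\sigma+2m^{2/3}$.

The group $P$ is obtained from $P/\Phi_2$ by $t$ central extensions with kernel $C_2$, and Lemma~\ref{lem:sims}(c) applies at each step. So, up to $O(m^{8/3})$, the logarithm of the number of groups is at most
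\[\tfrac12r^2(f-\sigma)+\sigma t\bigl(f-\tfrac t2-\tfrac\sigma2\bigr)\leq\tfrac12(f-\sigma)(r^2+\sigma f).\]
The inequality holds because the left side increases with $t$ in the permitted range $t\leq f-\sigma$.

With $x=r/m$, $y=1-x$ and $v=\sigma/m\leq\min(x,y)$, the right side is $\frac12m^3g$, where
\[g=x^2y+v(y-x)-v^2y.\]
If $x\leq1/4$, then $g$ increases with $v\leq x$, so $g\leq x(1-2x)\leq1/8$. If $1/4\leq x\leq1/2$, maximizing over all $v$ gives $g\leq(x^2+y^2)^2/(4y)$. This bound is convex in $x$, so it is at most $\max(25/192,1/8)<4/27$. If $x\geq1/2$, then $g\leq x^2y\leq4/27$, with equality only at $(x,v)=(2/3,0)$. Compactness finishes the proof.
\end{proof}

\begin{defi}
A group $P$ of order $2^{m-O(1)}$ is \emph{tame} if $|d(P)-2m/3|\leq m^{2/3}$ and $j(P)\leq\log m$.
\end{defi}

The first assertion below is the case $p=2$ of a conjecture of Sims, proved in \cite{SX,LQ}. The centralizer of a subgroup like our $N$ also plays a role in \cite{LQ}.

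\begin{prop}\label{prop:tame}
There are at most $2^{\frac2{27}m^3+O(m^2)}$ groups of order $2^m$. For fixed $k\geq0$, the groups of order $2^{m-k}$ which are not tame form a negligible set.
\end{prop}
\begin{proof}
We count the groups $P$ of order $2^m$ with $d(P)=r\geq0.6m$ which have a subgroup $N$ with
\[\Phi(N)=\Phi(P)=\Phi,\qquad d(N)=a\leq m/50,\qquad j(N)=i.\]
Put $f=m-r$. The group $N$ is obtained from $\F_2^a$ by $i$ central extensions with kernel $C_2$, followed by one with kernel $Z_N\cong\F_2^{f-i}$. By Lemma~\ref{lem:h}(b), each group being extended has $h\leq\binom{a+1}2+ai$. So there are at most $2^{f\binom{a+1}2+fai}$ choices for $N$.

Choose a chain $N=P_a<P_{a+1}<\dots<P_r=P$ with all indices $2$. Given $N\leq P_l$, the group $P_{l+1}=\la P_l,g\ra$ is determined by $g^2\in\Phi$ and by the automorphism of $P_l$ which $g$ induces. This automorphism is trivial modulo $\Phi$, so there are at most $2^{af}$ choices for its restriction to $N$. Two such automorphisms which agree on $N$ differ by a cocycle in $Z^1(P_l/N,A)$, where $A=\Phi\cap Z(N)$.

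If $C_2$ acts on a subgroup $A'\leq A$, then $H^1(C_2,A')$ is an elementary abelian subquotient of $A$, so its order is at most $|Z_N|$. By inflation--restriction and induction, $|H^1(P_l/N,A)|\leq|Z_N|^{l-a}$. Hence $|Z^1(P_l/N,A)|\leq2^{f+(l-a)(f-i)}$, and there are at most $2^{2f+lf-(l-a)i}$ choices for $P_{l+1}$.

In total, the logarithm of the number of groups $P$ is at most
\[f\tbinom r2-i\Bigl(\tbinom{r-a}2-fa\Bigr)+O(m^2).\]
We have $r-a\geq0.58m$ and $fa\leq0.008m^2$. Also $\frac12r^2f=\frac2{27}m^3-\frac12(r+\frac m3)(r-\frac{2m}3)^2$. So this is at most
\begin{equation}\label{eq:tame}
\tfrac2{27}m^3-\tfrac m6\bigl(r-\tfrac{2m}3\bigr)^2-\tfrac1{10}im^2+O(m^2).
\end{equation}

By Proposition~\ref{prop:sims} and Lemma~\ref{lem:sims}(b), every group outside a negligible set has such a subgroup $N$ with $a\leq m/100$. Then \eqref{eq:tame} gives the first assertion. It also shows that the groups with $|r-2m/3|>m^{2/3}$ are negligible.

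If $j(N)<j(P)$, then $Z_N$ is not central in $P$. Adjoining to $N$ an element which does not centralize $Z_N$ increases $d(N)$ by $1$ and $j(N)$ by at least $1$. So when $j(P)>\log m$ we can arrange that $i>\log m$ while keeping $a\leq m/50$, and \eqref{eq:tame} shows that these groups are negligible too. Replacing the order by $2^{m-k}$ changes the bound \eqref{eq:tame} by only $O(m^2)$.
\end{proof}

\subsection{Twisting}

\begin{lemm}\label{lem:P0}
Let $P$ be a finite $2$-group with $d(P)=r$ and $j(P)=j$. Put $Q=P/Z_P$, let $P_0$ be the centralizer of $\Phi(P)$ in $P$, and let $U_P$ be the image of $P_0$ in $P/\Phi(P)$.
\begin{enumerate}[(a)]
\item $[P:P_0]\leq2^{j^2}$.
\item $[P_0,P_0]\leq Z_P$, so commutators define an alternating map $\beta_P\colon U_P\times U_P\to Z_P$.
\item $Q$ has an elementary abelian subgroup of rank at least $r-j^2-j$ which meets $\Phi(Q)$ trivially.
\end{enumerate}
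\end{lemm}
\begin{proof}
Lemma~\ref{lem:sims}(a,b), applied to $Q$, gives $N\leq P$ with at most $j$ generators and $\Phi(N)Z_P=\Phi(P)$. Conjugacy classes of $Q$ have size at most $2^j$, so the elements $g$ with $[N,g]\leq Z_P$ form a subgroup of index at most $2^{j^2}$. For such $g$ the map $x\mapsto[x,g]$ is a homomorphism $N\to Z_P$. It kills $\Phi(N)$, so $g\in P_0$. This proves (a).

As $[[P_0,P],P_0]=1$, the three subgroups lemma shows that $[P_0,P_0]$ is central in $P$. Moreover $[g,x]^2=[g^2,x]=1$ for $g,x\in P_0$, which proves (b).

Squaring maps the abelian group $P_0/Z_P$ to $\Phi(Q)$, so its kernel has order at least $2^{r-j^2}$. For (c), take a complement in this kernel to its intersection with $\Phi(Q)$.
\end{proof}

\begin{constr}\label{constr:twist}
Let $P$ be tame, let $V=P/\Phi(P)$, and let $q\colon V\to Z_P$ be quadratic. Choose a bilinear map $b$ with $b(v,v)=q(v)$. The \emph{twist} $P^q$ is the set $P$ with the product $g*x=gx\,b(\bar g,\bar x)$. This adds the inflation of $q$ to the class of $P$ in $H^2(Q,Z_P)$.

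Call the twist \emph{proper} if $\Phi(P^q)=\Phi(P)$. A proper twist has the same $Z_P$, $Q$ and $P_0$, since products involving an element of $\Phi(P)$ are unchanged. Twisting adds the polarization of $q$ to $\beta_P$. If $E\leq Q$ is elementary abelian and meets $\Phi(Q)$ trivially, then twisting adds $q|_E$ to the squaring map $E\to Z_P$. So for uniform $q$, each of these maps becomes uniform.
\end{constr}

A set $\mathcal C$ of isomorphism classes of tame groups has \emph{twist cost $c$} if, uniformly over tame $P$, the event that $P^q$ is proper and lies in $\mathcal C$ has cost $c$. A tame group $P$ is \emph{good} if $\beta_P$ is almost generic.

By Lemma~\ref{lem:P0}(a), every automorphism $\alpha$ of a good group $P$ has $\rk(\alpha-1)=O(\log^2m)$ on both $V$ and $Z_P$. Hence
\begin{equation}\label{eq:aut}
\text{the image of $\Aut(P)$ in $\GL(V)\times\GL(Z_P)$ has order $2^{o(m^2)}$.}
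\end{equation}

\begin{prop}\label{prop:twist}
Fix $k,j_0\geq0$. The groups of order $2^{m-k}$ which are not good form a negligible set. If a set of tame groups of order $2^{m-k}$ with $j\geq j_0$ has twist cost $c$, then it has cost $k+j_0+c$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:tame} we need only consider tame groups, and we may fix $r$, $j$ and $z=m-k-r-j$. A \emph{marking} of $P$ is a pair of isomorphisms $P/\Phi(P)\cong\F_2^r$ and $Z_P\cong\F_2^z$. A marked group is determined by the group $Q$, the isomorphism $Q/\Phi(Q)\cong\F_2^r$, and a class in $H^2(Q,\F_2^z)$.

There are $2^{o(m^2)}$ choices for the first two items. Indeed, there are $2^{o(m^2)}$ choices for $U_P\leq\F_2^r$. For each of them fix a basis of $\F_2^r$ which extends a basis of $U_P$. Lift it to $Q$, taking the lifts of vectors of $U_P$ in $P_0/Z_P$, and add $j$ generators of $\Phi(Q)$ adapted to a chief series of $Q$. In the resulting power-commutator presentation, each square or commutator is one of $2^j$ words. By Lemma~\ref{lem:P0}, all but $O((j^2+1)m)$ specified ones are trivial.

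Lemma~\ref{lem:sims} gives $h(Q)\leq\binom{r+1}2+j^2+j$. By the five-term exact sequence, inflation $H^2(\F_2^r,\F_2)\to H^2(Q,\F_2)$ has kernel of dimension at most $j$. So the inflated classes have index at most $2^{z(j^2+2j)}$ in $H^2(Q,\F_2^z)$. It follows that every marked group is a proper twist of one of $2^{o(m^2)}$ marked groups. A set of twist cost $c$ therefore gives at most
\[2^{z\binom{r+1}2-cu+o(m^2)}\]
marked groups. Since $z\binom{r+1}2\leq\frac2{27}m^3+O(m^2)$, the first assertion now follows from Proposition~\ref{prop:generic}.

By \eqref{eq:aut}, a good group gives $2^{r^2+z^2-o(m^2)}$ non-isomorphic marked groups. The second assertion follows, because
\[z\tbinom{r+1}2-r^2-z^2\leq\tfrac2{27}(m-k-j)^3-\tfrac49m^2+o(m^2)=\tau-(k+j)u+o(m^2).\qedhere\]
\end{proof}

\section{Almost every endopure transfer is generic}\label{sec:almostall}

This section proves the following theorem.

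\begin{thm}\label{thm:cost2}
The endopure transfers of $\mathcal G_n$ which are not generic form a set of cost $2$.
\end{thm}

We first reduce to counting the Sylow $2$-subgroups which can occur, and then treat these according to their order.

\subsection{Reduction to Sylow subgroups}

\begin{lemm}\label{lem:oddpart}
There is a constant $K$ such that the groups in $\mathcal G_n$ whose Sylow $2$-subgroups have order less than $2^{m-K}$ form a set of cost $7$.
\end{lemm}
\begin{proof}
If the Sylow $2$-subgroups have order $2^{m-k}$, then the odd part $\prod p^{a_p}$ of the order is less than $2^{k+1}$. Thus $\frac16\sum a_p^3\log p\leq(k+1)^3/(6\log^23)\leq(k+1)^3/15$. By Theorem~\ref{thm:pyber} and Proposition~\ref{prop:tame}, the logarithm of the number of such groups is at most
\[\tfrac2{27}(m-k)^3+\tfrac1{15}k^3+O(m^2)\leq\tfrac2{27}m^3-\tfrac1{135}km^2+O(m^2),\]
uniformly for $0\leq k\leq m$. Sum over $k>K$, with $K$ large.
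\end{proof}

For the remaining groups $G$, the largest normal $2$-subgroup $N=O_2(G)$ has index at most $(2^{K+1})!$. Call such a $G$ \emph{regular} if $N$ is good. The group $G$ is determined by $N$, the automorphisms induced by a transversal, and the products of the transversal elements. So each $N$ arises from $2^{O(m^2)}$ groups $G$. By Proposition~\ref{prop:twist} and Lemma~\ref{lem:oddpart}, the members of $\mathcal G_n$ which are not regular have cost $7$.

\begin{lemm}\label{lem:sylow}
Each $2$-group $P$ is a Sylow subgroup of at most $2^{o(m^2)}$ regular groups.
\end{lemm}
\begin{proof}
There are $2^{O(m)}$ choices for the subgroup $N\leq P$ of bounded index, and boundedly many for $\bar G=G/N$ together with the embedding of $P/N$ as a Sylow subgroup. The outer action $\bar G\to\Out(N)$ is then prescribed on $P/N$. Each outer action comes from at most $|H^2(\bar G,Z(N))|=2^{O(m)}$ extensions.

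The group $B=\Hom(N/\Phi(N),Z_N)$ is a normal abelian $2$-subgroup of $\Aut(N)$. At most $|\Phi(N)|^{d(N)}=2^{j(N)d(N)}|B|$ automorphisms are trivial on $N/\Phi(N)$, so $B$ has index $2^{o(m^2)}$ by \eqref{eq:aut}. Let $\bar B$ be its image in $\Out(N)$. There are then $2^{o(m^2)}$ homomorphisms $\bar G\to\Out(N)/\bar B$.

Two lifts of one such homomorphism which agree on $P/N$ differ by a cocycle in $Z^1(\bar G,\bar B)$ which vanishes on $P/N$. Restriction to a Sylow $2$-subgroup is injective on $H^1(\bar G,\bar B)$, so this cocycle is a coboundary. The two lifts are therefore conjugate in $\Out(N)$, and they give the same groups.
\end{proof}

\begin{lemm}\label{lem:few}
Outside a set of cost $7$, every group in $\mathcal G_n$ is regular and has at most $2^{o(m^2)}$ endopure subgroups.
\end{lemm}
\begin{proof}
Consider the groups $P$ of order $2^{m-k}$ with $0\leq k\leq K$. Apply Corollary~\ref{cor:span} with $c=7$ to the squaring map on the subgroup given by Lemma~\ref{lem:P0}(c). Its zeros lift to elements of order at most $2$, and $Z_P$ is elementary abelian. So by Proposition~\ref{prop:twist}, outside a set of cost $7$, the involutions of $P$ generate a subgroup of index at most $2^{7\rho}$. By Lemma~\ref{lem:sylow} we may assume that $G$ is regular and that its Sylow $2$-subgroups have this property.

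Let $H$ be endopure in $G$. We claim that $[G:H]\leq2^{O(\rho)}$. If $H$ lies in a subgroup of index $2$, this follows from Lemma~\ref{lem:obstruct}(a).

Otherwise put $\tilde G=G/\Phi(N)[N,G]$. The image of $N$ is a central elementary abelian subgroup of bounded index. So $\tilde G$ contains boundedly many squares, and by Schreier's lemma they generate a subgroup $S$ of bounded order. As $H$ lies in no subgroup of index $2$, it maps onto the elementary abelian $2$-group $\tilde G/S$. Its image in $\tilde G$ therefore has bounded index.

The bounded group $G/N$ acts on $V=N/\Phi(N)$, and each of its elements has $\rk(g-1)=O(\log^2m)$. Hence $\dim[V,G]=O(\log^2m)$, and $H\Phi(N)$ has index $2^{O(\log^2m)}$ in $G$. By Lemma~\ref{lem:P0}(a), the image of $H\cap N_0$ in $U_N$ has codimension $O(\log^2m)$. Taking commutators and using (G2) for $\beta_N$ gives $[Z_N:H\cap Z_N]<2^\rho$. This proves the claim.

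Now $H\cap N$ is reached from $N$ by passing $O(\rho)$ times to a subgroup of index $2$, and $H$ is generated by $H\cap N$ and boundedly many further elements. This leaves $2^{O(\rho m)}$ possibilities for $H$.
\end{proof}

\subsection{The three critical cases}

\begin{prop}\label{prop:case0}
The tame groups $P$ of order $2^m$ with $j(P)=0$ which have an endopure subgroup have twist cost $2$.
\end{prop}
\begin{proof}
Here $Z=Z_P=\Phi(P)$, and twisting makes the squaring map $q\colon V\to Z$ uniform. It suffices to reach a contradiction when $q$ satisfies the conclusion of Proposition~\ref{prop:dichotomy} and $H$ is endopure in $P$.

By Lemma~\ref{lem:obstruct}(a), $H$ contains $Z$, and $H/Z$ contains the zeros of $q$. So the proposition applies to every non-zero $\ell$ which vanishes on $H/Z$. The component $\omega=\lambda q$ that it provides has rank at most $2$, so it is the same for all these $\ell$. Its zero set is a subspace $R$ of codimension $1$ or $2$, and every such $\ell$ vanishes on $R$. Hence $R\leq H/Z$.

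In case (a) let $S\cong C_4$ be generated by a lift of a vector outside $R$. In case (b) let $S\cong Q_8$ be generated by lifts of $v$ and $v'$. In both cases $S\cap Z$ has order $2$, and $\lambda$ is non-zero on it. The preimage of $R$ in $P/\ker\lambda$ is central and elementary abelian. Let $D/\ker\lambda$ be a complement to $Z/\ker\lambda$ in it. Then $D$ is a non-trivial normal subgroup of $P$ which lies in $H$ and has complement $S$. This contradicts Lemma~\ref{lem:obstruct}(b).
\end{proof}

\begin{prop}\label{prop:case1}
The tame groups $P$ of order $2^m$ with $j(P)=1$ which carry a non-generic endopure transfer $(H\leq P)$ have twist cost $1$.
\end{prop}
\begin{proof}
Put $Z=Z_P$ and write $\Phi(P)=\la x\ra Z$. Let $\omega\neq0$ be the squaring form of $Q=P/Z$ on $V=P/\Phi(P)$. If $\omega(\bar g)=1$ then $g^2\in xZ$, so $g$ commutes with $x$.

Suppose that $x$ is not central. Its centralizer lies in a maximal subgroup, so $\omega$ vanishes on an affine hyperplane $\{\ell=1\}$. Applying \eqref{eq:constant} to $\omega+\ell^2$ gives $\omega=\ell_1\ell_2$ with $\ell_1,\ell_2$ independent. The preimage of $\ker\ell_i$ in $Q$ is elementary abelian. Let $E_i$ be a complement to $\Phi(Q)$ in it. Then $E_1$ and $E_2$ generate $Q$.

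Suppose instead that $x$ is central. Then $x^2\neq1$, and $[g,g']^2=[g^2,g']=1$ for all $g,g'\in P$. So $[P,P]\leq Z$ and $Q\cong C_4\times C_2^{r-1}$. Thus $P$ arises from Construction~\ref{constr} with $e=2$, $\beta=\beta_P$ and $w_1=x^2$. Let $E_1$ and $E_2$ be distinct complements to $\Phi(Q)$ in the elementary abelian group $M/Z$. They generate $M/Z$.

The case division and the subgroups $E_i$ depend only on $Q$. Outside an event of cost $1$, a twist has rich squaring maps on $E_1$ and $E_2$, and has generic $\beta_P$. By Lemma~\ref{lem:obstruct}(a), an endopure subgroup $H$ of such a twist contains the preimages of $E_1$ and $E_2$. In the first case this is impossible. In the second it forces $H=M$, and the transfer is generic.
\end{proof}

\begin{prop}\label{prop:case3}
The tame groups $P$ of order $2^{m-1}$ with $j(P)=0$ which are Sylow subgroups of some $G\in\mathcal G_n$ with an endopure subgroup have twist cost $1$.
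\end{prop}
\begin{proof}
Outside an event of cost $1$, the squaring map is rich, and $\beta_P$ and its restrictions to all hyperplanes are generic. Assume that $P$ has these properties and that $H$ is endopure in $G$. The group $P$ is generated by involutions, so $G\neq P$ by Lemma~\ref{lem:obstruct}(a). Since $|G|<4|P|$, we get $|G|=3|P|$, and $N=O_2(G)$ has index at most $2$ in $P$.

By (G1) we have $\Phi(N)=\Phi(P)$. By (G4) every automorphism of $N$ is trivial on $N/\Phi(N)$, so $\Aut(N)$ is a $2$-group. An element $t\in G$ of order $3$ therefore centralizes $N$. As $N\times\la t\ra$ has index at most $2$, the subgroup $\la t\ra$ is normal in $G$.

If $H\la t\ra\neq G$, then $H$ lies in a subgroup of index $2$, and hence contains $P$ by Lemma~\ref{lem:obstruct}(a). This contradicts $P\la t\ra=G$. So $H\la t\ra=G$, which makes $H$ a Sylow $2$-subgroup.

The centralizer $D$ of $t$ in $H$ is a non-trivial normal subgroup of $G$. If $D=H$, it has the complement $\la t\ra$. Otherwise there is an involution $g\in H\setminus D$, and $D$ has the complement $\la t,g\ra\cong S_3$. Both cases contradict Lemma~\ref{lem:obstruct}(b).
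\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost2}]
Every subgroup of a group in $\mathcal G_n$ is generated by at most $m$ elements, so such a group has at most $2^{m(m+1)}=2^{(9/2+o(1))u}$ subgroups. The groups excluded in Lemma~\ref{lem:few} therefore carry a set of transfers of cost $2$. By Lemmas~\ref{lem:sylow} and~\ref{lem:few}, it is enough to show that the Sylow $2$-subgroups $P$ of the regular groups $G$ which carry a non-generic endopure transfer form a set of cost $2$.

We may assume that $P$ is tame of order $2^{m-k}$ with $k\leq K$, and we apply Proposition~\ref{prop:twist}. If $k+j(P)\geq2$, we use it with $c=0$. The remaining cases are $(k,j(P))=(0,0)$, $(0,1)$ and $(1,0)$. They are covered by Propositions~\ref{prop:case0}, \ref{prop:case1} and~\ref{prop:case3}.
\end{proof}

\section{The formal context and its lattice}\label{sec:main}

Let $\fami$ be a family containing the finite $2$-groups of class two. Endopurity does not depend on the family. So $\EP(\fami_n)$ lies in $\EP(\mathcal G_n)$, and by Proposition~\ref{prop:homs} it contains $\Gen_e(r,z)$ whenever $r+z+e-1\leq m$.

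\subsection{Size and density of the context}

\begin{thm}\label{thm:context}
We have $|\EP(\fami_n)|=(\theta_m+O(n^{-1/3}))\nu_m$, and the proportion of $\EP(\fami_n)$ which is not generic is $2^{-(2/9+o(1))m^2}$. For generic transfers, $(M\leq G)\to(\tilde M\leq\tilde G)$ if and only if there is $D\leq[G,G]$ such that $G/D$ has exponent $8$ and embeds in $\tilde G$.
\end{thm}
\begin{proof}
Since $\log\nu_m=\tau-u+O(m)$, the count and the upper bound on the proportion follow from Proposition~\ref{prop:count} and Theorem~\ref{thm:cost2}. For the lower bound, $\Gen_3(r_m-1,z_m)$ consists of $2^{\tau-2u+O(m)}$ endopure transfers of $\fami_n$. Their groups have exponent $16$, so they are not generic.

An arrow gives such a subgroup $D$ by Proposition~\ref{prop:homs}. Conversely, $M$ and $\tilde M$ are the sets of elements of order at most $4$, so any homomorphism whose image has exponent $8$ gives an arrow.
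\end{proof}

\begin{rem}
By \cite[Theorems~1.1 and~1.2]{SX}, the number of groups of order at most $n/2$ is $(\frac12\theta_m+O(n^{-1/3}))\nu_m$. So $\Tr(\mathcal G_n)$ has asymptotically twice as many join-irreducible elements as there are groups of order at most $n/2$.
\end{rem}

\begin{thm}\label{thm:density}
We have $1-\delta(\fami_n)=2^{-(2/9+o(1))m^2}$. In particular $\lim_n\delta(\mathcal G_n)=1$.
\end{thm}
\begin{proof}
The pairs with a non-generic member form a proportion $2^{-u+o(m^2)}$ of all pairs. Now fix a generic transfer $(\tilde M\leq\tilde G)$, and let $(M\leq G)$ be a generic transfer with an arrow to it. By Proposition~\ref{prop:homs}, $G$ is a central extension of a subgroup of $\tilde G$, with elementary abelian kernel of rank at most $2\rho$. There are $2^{O(m^2)}$ subgroups, and each has $h=O(m^2)$ by Lemma~\ref{lem:h}(b). So there are $2^{O(\rho m^2)}$ possibilities for $G$, and $G$ determines $M$. The arrows between generic transfers thus form a proportion $2^{-\Omega(m^3)}$ of all pairs. This proves the upper bound.

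For the lower bound, let $(M\leq G)\in\Gen_3(r_m-1,z_m)$ and let $(\tilde M\leq\tilde G)$ be any generic transfer. The composite
\[G\longrightarrow G/\la g_2,\dots,g_r,Z\ra\cong C_8\cong\la\tilde g_1\ra\leq\tilde G\]
pulls $\tilde M$ back to $M$, so it gives an arrow. These pairs form a proportion $2^{-u+O(m)}$ of all pairs.
\end{proof}

\subsection{The number of global transfer systems}

\begin{thm}\label{thm:lattice}
The lattice $\Tr(\fami_n)$ has an interval isomorphic to the lattice of subsets of $\Gen_2(r_m,z_m)$, and
\[\log|\Tr(\fami_n)|=(1+O(n^{-1/3}))\,|\Gen_2(r_m,z_m)|=(1+O(n^{-1/3}))\,\nu_m.\]
\end{thm}
\begin{proof}
Put $Y=\Gen_2(r_m,z_m)$, and let $T_Y$ be the global transfer system which it generates. Suppose that $(M\leq G)\in Y$ is the restriction of $(L\leq L')\in T_Y$ along $\phi$. Choose a chain $L=L_0\leq\dots\leq L_k=L'$ whose steps are restrictions of members of $Y$. Let $i$ be least with $\phi(G)\leq L_i$, so that $i\geq1$. There are $(\tilde M\leq\tilde G)\in Y$ and $\psi\colon L_i\to\tilde G$ with $\psi^{-1}(\tilde M)=L_{i-1}$. By Proposition~\ref{prop:homs}, $\psi\phi$ is an isomorphism. So $\phi$ is injective, and it is bijective because $|L'|<2|G|$.

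Thus a member of $Y$ is not a restriction of any non-isomorphic member of $T_Y$. Having index $2$, it is not a non-trivial composition either. Removing any subset of $Y$ from $T_Y$ therefore leaves a global transfer system. This gives the interval and the lower bound.

If $3\nmid m$, the upper bound follows from Theorems~\ref{thm:BB} and~\ref{thm:context}. Suppose that $3\mid m$, and put $\epsilon=n^{-1/3}$,
\[X=\Gen_2(r_m-1,z_m+1),\qquad I=\Gen_2(r_m-1,z_m),\qquad R=\EP(\fami_n)\setminus(X\cup Y).\]
Then $I\subset R$, $|R|=O(\epsilon)\nu_m$ and $|X|\leq|Y|$. Fix $S\subset R$, put $\alpha=|S\cap I|/|I|$, and consider the global transfer systems $T$ with $T\cap R=S$. Let $Y_S$ consist of the members of $Y$ which lie in at least one of them. Let $X_S$ consist of the members of $X$ which are missing from at least one of them. By Theorem~\ref{thm:BB}, there are at most $2^{|X_S|+|Y_S|}$ such $T$.

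A uniform datum of any of these three sizes is generic with probability $1-O(\epsilon)$. Given that it is generic, its transfer is uniformly distributed in $X$, $Y$ or $I$, by Proposition~\ref{prop:count}.

Deleting the last generator from a uniform datum of size $(r_m,z_m)$ leaves a uniform datum of size $(r_m-1,z_m)$. The new transfer is a restriction of the old one along an inclusion. So if the old transfer is in $Y_S$ and the new datum is generic, then the new transfer is in $S\cap I$. Hence $|Y_S|\leq(\alpha+O(\epsilon))|Y|$.

Deleting the last coordinate of $Z$ from a uniform datum of size $(r_m-1,z_m+1)$ also leaves a uniform datum of size $(r_m-1,z_m)$. This time the old transfer is a restriction of the new one along a quotient map. So if the old transfer is in $X_S$ and the new datum is generic, then the new transfer is in $I\setminus S$. Hence $|X_S|\leq(1-\alpha+O(\epsilon))|X|$.

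Adding these gives $|X_S|+|Y_S|\leq(1+O(\epsilon))|Y|$. Summing over the $2^{|R|}$ choices of $S$ proves the upper bound.
\end{proof}

\end{document}
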